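\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\CE{{\mathcal E}}
\def\CH{{\mathcal H}}
\def\HS{{\mathrm{HS}}}
\def\Id{{\mathrm{Id}}}
\def\ol{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\pagestyle{myheadings} \markright{TRACE CLASS REPRESENTATIONS AND SCHUR'S LEMMA}

\title{Trace class representations and Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
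Let $\pi$ and $\eta$ be irreducible unitary representations of a locally compact group $G$.
By a theorem of Klamer, published by Deitmar and van Dijk, $\pi\otimes\eta$ embeds into the distributions on $G$ exactly when $\eta$ is dual to $\pi$ and $\pi$ is trace class.
We give a short proof, which rests on Schur's lemma and one Fourier expansion.
It needs no Hilbert algebras, no traces on von Neumann algebras, no reduction to unimodular groups and no Dixmier--Malliavin factorization.

\tableofcontents

\section*{Introduction}

Let $\pi$ be an irreducible unitary representation of a locally compact group $G$, with dual $\pi'$.
Matrix coefficients map the algebraic tensor product $V_\pi\otimes V_{\pi'}$ to functions on $G$.
Klamer's theorem \cite{Klamer} says that the Hilbert completion of this space embeds equivariantly into the distributions on $G$ precisely when $\pi(f)$ is of trace class for all test functions $f$, and that no other tensor product of two irreducible representations embeds at all.

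The only published proof known to us is that of Deitmar and van Dijk \cite[Theorem 5.1]{DvD}; we have not seen Klamer's thesis.
Their proof first passes to a unimodular extension of $G$.
It then classifies certain invariant distributions on $G\times G$ in order to attach a central distribution to the embedding, and uses this to build an antilinear isometry, which gives $\eta\cong\pi'$.
Next it constructs a Hilbert algebra and invokes the existence of its natural trace, together with the uniqueness of the trace on a factor, to see that $\pi(f)$ is Hilbert--Schmidt.
The last step, from Hilbert--Schmidt to trace class, uses the factorization theorem of Dixmier and Malliavin \cite{DM}, as does the later treatment of that step for Lie groups in \cite[Theorem 1.3]{DNSZ}.

In this note we regard the adjoint of the embedding as a distribution $A$ whose values are Hilbert--Schmidt operators from $V_\sigma$ to $V_\pi$, where $\sigma=\eta'$.
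Evaluating $A(f*g)$ in two ways gives
$$
\pi(f)A(g)=A(f)\sigma(g).
$$
Schur's lemma turns this into $A(f)=\pi(f)B$ with an invertible intertwiner $B$.
This one formula shows both that $\sigma\cong\pi$ and that $\pi(f)$ is Hilbert--Schmidt.
For the last step it is enough to write $f$ as a rapidly convergent infinite sum of convolutions, and a Fourier series does that.

The devices we use are classical.
Schur's lemma is applied to a graph, as in the usual proof of its version for closed operators.
That version underlies the orthogonality relations, see \cite{DuMo}, and a close relative of our Lemma \ref{schur} is Poulsen's description, for Lie groups, of invariant forms on smooth vectors by closed intertwiners \cite{Poulsen}.
The Fourier expansion is the one familiar from proofs of Schwartz's kernel theorem.
Other weak forms of factorization, with finitely differentiable factors, were known before \cite{DM} and are recalled in its introduction.
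The embedding in the easy direction and the use of the Banach--Steinhaus theorem are as in \cite{DvD}.
No result of the papers just mentioned is assumed.

\section{Test functions}

Throughout, $G$ is an arbitrary locally compact group with left Haar measure $dx$ and modular function $\Delta$, so that $\int_Gf(xy)\,dx=\Delta(y)^{-1}\int_Gf(x)\,dx$.
Hilbert spaces need not be separable, and inner products are linear in the first argument.
For $x,y\in G$ put
$$
(\delta_x*f)(z)=f(x^{-1}z),\qquad (f*\delta_y)(z)=\Delta(y)^{-1}f(zy^{-1}).
$$
For a unitary representation $(\pi,V_\pi)$, the operators $\pi(f)=\int_Gf(x)\pi(x)\,dx$ then satisfy
\begin{equation}\label{transl}
\pi(\delta_x*f*\delta_y)=\pi(x)\pi(f)\pi(y).
\end{equation}
As in \cite{DvD}, test functions are understood in the sense of Bruhat \cite{Bruhat}.

\begin{definition}
Fix an open subgroup $H\subset G$ which is compact modulo its identity component.
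The compact normal subgroups $N\subset H$ for which $L=H/N$ is a Lie group form a downward directed family, and every neighborhood of $1$ contains one of them \cite{MZ}.
We give each such \emph{Lie quotient} $L$ the image of the Haar measure of $H$, and we view functions on $L$ as functions on $G$ which vanish outside $H$.
This is compatible with convolution.

The space $C_c^\infty(H)$ is the union of the spaces $C_c^\infty(L)$, and the space $C_c^\infty(G)$ of \emph{test functions} is spanned by the left translates of $C_c^\infty(H)$.
It is topologized as the locally convex inductive limit of the Fr\'echet spaces $\delta_x*C_K^\infty(L)$, where $C_K^\infty(L)$ consists of the smooth functions supported in the compact set $K\subset L$.
The space and its topology do not depend on $H$, and both are invariant under left and right translations and complex conjugation.

A \emph{distribution} is a continuous linear form on $C_c^\infty(G)$.
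We write $\CE$ for the space of distributions with the topology of pointwise convergence.
\end{definition}

For $T\in\CE$ and $f,g\in C_c^\infty(H)$ one has
\begin{equation}\label{conv}
\int_Gf(x)\,T(\delta_x*g)\,dx=T(f*g)=\int_Gg(y)\,T(f*\delta_y)\,dy.
\end{equation}
Indeed, $f$ and $g$ live on a common Lie quotient $L$.
The maps $x\mapsto f(x)\,\delta_x*g$ and $y\mapsto g(y)\,f*\delta_y$ are continuous and compactly supported, with values in the Fr\'echet space $C_K^\infty(L)$ for $K=\supp f\cdot\supp g$.
Their integrals therefore exist in that space, and evaluation at points shows that both equal $f*g$.

\begin{lemma}\label{fourier}
Every $f\in C_c^\infty(H)$ is the pointwise sum of a series $\sum_ka_k*g_k$ with $a_k,g_k\in C_c^\infty(H)$, such that
$$
\sum_kp(a_k)\,p(g_k)<\infty
$$
for every continuous seminorm $p$ on $C_c^\infty(G)$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(L)$ for a Lie quotient $L$ of dimension $d$.
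Use a chart to identify a non-empty open set $U\subset L$ with an open subset of the torus $\T^d$, whose characters we denote by $\chi_k$, $k\in\Z^d$.
Choose $a\in C_c^\infty(U)$ with $\int_La(x)^2\,dx=1$.
The function $a(x)f(xy)$, extended by zero for $x\notin U$, is smooth and compactly supported on $\T^d\times L$.
Expand it in a Fourier series in $x$:
\begin{equation}\label{series}
a(x)f(xy)=\sum_{k\in\Z^d}\chi_k(x)\,g_k(y).
\end{equation}
The $g_k$ are smooth and supported in the compact set $(\supp a)^{-1}\supp f$.
Integration by parts in $x$ shows that each $C^m$-norm of $g_k$ decays faster than any power of $|k|$.
In particular, \eqref{series} converges uniformly.
On the other hand, each $C^m$-norm of $a_k=a\chi_k$ grows at most polynomially in $|k|$.
On functions supported in a fixed compact subset of $L$, the seminorm $p$ is bounded by a multiple of some $C^m$-norm.
Hence $\sum_kp(a_k)p(g_k)<\infty$.

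Finally, put $y=x^{-1}z$ in \eqref{series}, multiply by $a(x)$ and integrate over $x\in U$ with respect to the Haar measure of $L$.
This gives $f(z)=\sum_k(a_k*g_k)(z)$.
\end{proof}

\section{Trace class representations}

\begin{definition}
A unitary representation $\pi$ of $G$ is \emph{trace class} if $\pi(C_c^\infty(G))$ consists of trace class operators.
The group $G$ is \emph{trace class} if all its irreducible unitary representations are.
\end{definition}

\begin{proposition}\label{HS}
Let $\pi$ be a unitary representation of $G$ such that $\pi(C_c^\infty(G))$ consists of Hilbert--Schmidt operators. Then
\begin{enumerate}[\quad\rm (a)]
\item the seminorm $f\mapsto\norm{\pi(f)}_\HS$ is continuous on $C_c^\infty(G)$,
\item $\pi$ is trace class.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The seminorm is finite, and it is the supremum of the continuous seminorms $\big(\sum_{e\in E}\norm{\pi(f)e}^2\big)^{1/2}$ over all finite orthonormal sets $E\subset V_\pi$.
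By the Banach--Steinhaus theorem it is continuous on each Fr\'echet space $\delta_x*C_K^\infty(L)$, hence on their inductive limit.

(b) By \eqref{transl} it suffices to consider $f\in C_c^\infty(H)$.
Write $f=\sum_ka_k*g_k$ as in Lemma \ref{fourier}.
Taking for $p$ the $L^1$-norm, we see that the series converges in $L^1(G)$, so $\pi(f)=\sum_k\pi(a_k)\pi(g_k)$ in operator norm.
Taking for $p$ the seminorm in (a), we get
$$
\sum_k\norm{\pi(a_k)\pi(g_k)}_{\tr}\le\sum_k\norm{\pi(a_k)}_\HS\norm{\pi(g_k)}_\HS<\infty,
$$
where $\norm{\cdot}_{\tr}$ is the trace norm. So $\pi(f)$ is of trace class.
\end{proof}

\section{Realization in distributions}

A continuous function $\phi$ on $G$ defines the distribution $f\mapsto\int_Gf(z)\phi(z)\,dz$.
The group $G\times G$ acts on functions by $((x,y)\phi)(z)=\phi(x^{-1}zy)$, and this action extends to $\CE$ by
\begin{equation}\label{action}
((x,y)T)(f)=T(\delta_{x^{-1}}*f*\delta_y).
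\end{equation}

\begin{definition}
A \emph{realization} in $\CE$ of a unitary representation of $G\times G$ on a Hilbert space $\CH$ is a continuous, injective, $G\times G$-equivariant linear map $j:\CH\to\CE$.
\end{definition}

Let $\pi$ and $\eta$ be irreducible unitary representations of $G$.
Recall that the representation $\pi\otimes\eta$ of $G\times G$ on the Hilbert tensor product $V_\pi\hat\otimes V_\eta$ is irreducible: by Schur's lemma for $\pi$, a commuting operator has the form $\Id\otimes C$, and by Schur's lemma for $\eta$, the operator $C$ is scalar.

\begin{theorem}[Klamer; Deitmar--van Dijk]\label{main}
Let $\pi$ and $\eta$ be irreducible unitary representations of a locally compact group $G$.
The following are equivalent:
\begin{enumerate}[\quad\rm (a)]
\item $\pi\otimes\eta$ has a realization in $\CE$,
\item $\eta\cong\pi'$ and $\pi$ is trace class.
\end{enumerate}
Consequently, $G$ is trace class if and only if $\pi\otimes\pi'$ has a realization in $\CE$ for every irreducible unitary representation $\pi$.
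\end{theorem}

We need two lemmas. The first is a change of notation.
Put $\sigma=\eta'$ and identify $V_\pi\hat\otimes V_\eta$ with the Hilbert space $\CH$ of Hilbert--Schmidt operators $V_\sigma\to V_\pi$, by letting $v\otimes u$ be the operator $\alpha\mapsto\alpha(u)v$.
Then $(x,y)$ acts on $\CH$ by $S\mapsto\pi(x)S\sigma(y)^{-1}$.

\begin{lemma}\label{adjoint}
The formula
$$
j(S)(\ol f)=\ip{S,A(f)}_\HS
$$
defines a bijection between the continuous equivariant linear maps $j:\CH\to\CE$ and the linear maps $A:C_c^\infty(G)\to\CH$ which are continuous for the weak topology of $\CH$ and satisfy
\begin{equation}\label{equiv}
A(\delta_x*f*\delta_y)=\pi(x)A(f)\sigma(y),\qquad x,y\in G.
\end{equation}
\end{lemma}

\begin{proof}
Leaving equivariance aside, either kind of map amounts to a separately continuous sesquilinear form on $\CH\times C_c^\infty(G)$.
For $j$ this is the definition of $\CE$ and its topology, and for $A$ it is the Riesz representation theorem.
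Equivariance of $j$ is equivalent to \eqref{equiv}, since
\begin{align*}
j\big(\pi(x)S\sigma(y)^{-1}\big)(\ol f)&=\ip{S,\pi(x)^{-1}A(f)\sigma(y)}_\HS,\\
\big((x,y)j(S)\big)(\ol f)&=\ip{S,A(\delta_{x^{-1}}*f*\delta_y)}_\HS.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{schur}
For every map $A$ as in Lemma \ref{adjoint} there is a bounded intertwining operator $B:V_\sigma\to V_\pi$ such that $A(f)=\pi(f)B$ for all $f\in C_c^\infty(G)$.
\end{lemma}

\begin{proof}
Apply \eqref{conv} to the distributions $T=\ip{A(\cdot)w,v}$, where $w\in V_\sigma$ and $v\in V_\pi$.
By \eqref{equiv}, the result is
\begin{equation}\label{key}
\pi(f)A(g)=A(f)\sigma(g)
\end{equation}
for $f,g\in C_c^\infty(H)$.
Multiplying on the left by operators $\pi(x)$ and taking sums extends \eqref{key} to all $f\in C_c^\infty(G)$.

Consider the closed subspace
$$
\Gamma=\big\{(w,v)\in V_\sigma\oplus V_\pi:\ A(f)w=\pi(f)v\ \text{ for all }f\in C_c^\infty(G)\big\}.
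$$
It is stable under $\sigma\oplus\pi$, because for $(w,v)\in\Gamma$ we have
$$
A(f)\sigma(y)w=A(f*\delta_y)w=\pi(f*\delta_y)v=\pi(f)\pi(y)v.
$$
So $\Gamma$ is a unitary representation of $G$, and the projections $P:\Gamma\to V_\sigma$ and $Q:\Gamma\to V_\pi$ are bounded intertwiners.

By \eqref{key}, the space $\Gamma$ contains $(\sigma(g)w,A(g)w)$ for all $g\in C_c^\infty(H)$ and $w\in V_\sigma$.
If $w\ne0$, and $g\ge0$ has integral one and support close enough to $1$, then $\sigma(g)w\neq0$.
Hence $P\ne0$, and Schur's lemma for $\sigma$ gives $PP^*=c\,\Id$ with $c>0$.
Put $B=c^{-1}QP^*$.
For every $w\in V_\sigma$ we then have $(w,Bw)=c^{-1}P^*w\in\Gamma$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b)
By the two lemmas, a realization yields a non-zero map $A(f)=\pi(f)B$ with values in $\CH$.
As a non-zero intertwiner between irreducible unitary representations, $B$ is a non-zero multiple of a unitary operator.
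Thus $\sigma\cong\pi$, that is, $\eta\cong\pi'$.
Moreover, $\pi(f)=A(f)B^{-1}$ is Hilbert--Schmidt for every test function $f$, so $\pi$ is trace class by Proposition \ref{HS}(b).

(b)$\Rightarrow$(a)
We may assume $\sigma=\pi$.
The map $A(f)=\pi(f)$ takes values in $\CH$, is continuous by Proposition \ref{HS}(a), and satisfies \eqref{equiv} by \eqref{transl}.
Lemma \ref{adjoint} yields a non-zero continuous equivariant map $j:\CH\to\CE$.
Its kernel is a proper closed invariant subspace of $\CH$, hence zero.

The last assertion of the theorem follows by taking $\eta=\pi'$.
\end{proof}

\begin{remark}
The proof also determines all realizations.
For $\sigma=\pi$ the operator $B$ is scalar, so every realization of $\pi\otimes\pi'$ is a multiple of the map given by $j(S)(f)=\tr\big(S\,\pi(\ol f)^*\big)$.
This map sends $v\otimes\alpha$ to the matrix coefficient $x\mapsto\alpha(\pi(x)^{-1}v)$.
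\end{remark}

Formula \eqref{action} is not written out in \cite{DvD}, but it is the action used there, since the proof of \cite[Lemma 5.2]{DvD} treats the inclusion $C(G)\subset\CE$ as equivariant.
The following example, which plays no part in the proof, shows that the factor $\Delta(y)^{-1}$ contained in \eqref{action} cannot be left out.

\begin{example}
Let $G=(0,\infty)\times\R$ with the product $(a,b)(a',b')=(aa',b+ab')$.
The left Haar measure is $a^{-2}\,da\,db$, and $\Delta(a,b)=a^{-1}$.
The irreducible representation $\pi(a,b)\phi(t)=e^{ibt}\phi(at)$ on $L^2((0,\infty),dt/t)$ satisfies
$$
\norm{\pi(f)}_\HS^2=\int_0^\infty\!\!\int_0^\infty\left|\frac1a\int_\R f(a,b)e^{ibt}\,db\right|^2\frac{da}a\,\frac{dt}t,
$$
compare \cite[Section 4.6]{IMS}.
This is infinite for every non-zero test function $f\ge0$, so $\pi$ is not trace class.
Now let $X=a\,\partial/\partial b$ and $A(f)=\pi(Xf)$.
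For $Xf$ in place of $f$, the inner integral is $O(t)$ at $0$ and decays rapidly at $\infty$, with bounds controlled by the support and finitely many derivatives of $f$.
So $A$ is a non-zero continuous map into the Hilbert--Schmidt operators.
For $h(z)=f(x^{-1}zy^{-1})$ one computes $Xh=\delta_x*(Xf)*\delta_y$, whence $A(h)=\pi(x)A(f)\pi(y)$.
As in Lemma \ref{adjoint}, $A$ therefore defines an embedding of $\pi\otimes\pi'$ into $\CE$ which is equivariant for the action without the modular factor.
\end{example}

\end{document}
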